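\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\mathrm{Rk}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\sfX}{{\sf X}}
\newcommand{\sfY}{{\sf Y}}
\newcommand{\sfU}{{\sf U}}
\newcommand{\sfV}{{\sf V}}

\begin{document}

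\title{Closed surfaces and integral trace rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro related the surfaces detected by a component of the character variety of a knot manifold to the finiteness of its trace ring over a single peripheral trace. We determine when this finiteness holds for an arbitrary ring of coefficients in $\C$. The answer involves one further invariant, a finite set of primes. We show that every finite set of primes arises from the hyperbolic curve of a knot in $S^3$. In particular, Chesebro's criterion, which is valid over $\C$ and $\Q$, fails over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a knot manifold, that is, a compact, connected, orientable, irreducible 3-manifold bounded by an incompressible torus. Let $\Gamma=\pi_1N$ and let $\sfX$ be an irreducible component of the $\SL\C$-character variety $\sfX(N)$. Each $\gamma\in\Gamma$ has a trace function $I_\gamma\in\C[\sfX]$. Culler and Shalen \cite{CS} attach essential surfaces to the ideal points of curves in $\sfX$. If every peripheral trace function is regular at some such ideal point, then the surface can be taken closed, and we say that $\sfX$ \emph{detects a closed essential surface}. At any other ideal point exactly one slope has a regular trace function, and $\sfX$ \emph{detects} that slope.

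For a subring $R\subseteq\C$, let $T_R(\sfX)\subseteq\C[\sfX]$ be the $R$-algebra generated by the trace functions. For a slope $\alpha$, let $\rk^R_\sfX(\alpha)\in\Z^+\cup\{\infty\}$ be the least number of generators of $T_R(\sfX)$ as an $R[I_\alpha]$-module. Our starting point is the following theorem from \cite{Ch}.

\begin{thm}[Chesebro]\label{thm:Ch}
Let $R$ be $\C$ or $\Q$. Then $\rk^R_\sfX(\alpha)<\infty$ if and only if $\sfX$ detects neither a closed essential surface nor the slope $\alpha$. In that case $\sfX$ is a curve.
\end{thm}

Katerba \cite{Ka} expressed the finite ranks over fields in terms of the Culler--Shalen norm. Casella, Katerba and Tillmann \cite{CKT} used the theorem to find knots whose closed essential surfaces are not detected.

The main theorem of \cite{Ch}, Theorem 1.2, asserts the same equivalence for $R=\Z$, and it is quoted in this form in \cite{Ka,CKT}. That case rests on \cite[Proposition 5.2]{Ch}, which says that if an algebraic non-integral character on $\sfX$ gives a closed surface, then so does an ideal point. The argument clears denominators in an integral dependence over $\Q[I_\alpha]$. It then needs the resulting leading coefficient to be a unit for a given valuation, and nothing ensures this. The following definition measures what can go wrong.

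\begin{dfn}\label{dfn:exc}
Let $\K\subset\C$ be the field of definition of $\sfX$, a number field. A prime $\frp$ of $\K$ is \emph{exceptional} if there are a character $\chi\in\sfX(\Qb)$ and an absolute value on $\Qb$ above $\frp$ such that $|\chi(\gamma)|\le1$ for all peripheral $\gamma$, but not for all $\gamma\in\Gamma$. Let $\Lambda(\sfX)$ be the ring of elements of $\K$ which are integral at every non-exceptional prime. Let $\calP(\sfX)$ be the set of rational primes below exceptional primes.
\end{dfn}

A character as in the definition gives a closed essential surface through the action on a Bruhat--Tits tree \cite{CS,SZ}. Our first theorem treats all coefficient rings.

\begin{thm}\label{thm:A}
Let $R$ be any subring of $\C$.
\begin{enumerate}
\item If $\sfX$ detects a closed essential surface, then $\rk^R_\sfX$ is identically $\infty$.
\item Otherwise $\calP(\sfX)$ is finite, and $\rk_\sfX^R(\alpha)<\infty$ if and only if $\sfX$ does not detect $\alpha$ and every element of $\Lambda(\sfX)$ is integral over $R$.
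\end{enumerate}
For $R\subseteq\Q$, the last condition says that every prime in $\calP(\sfX)$ is invertible in $R$.
\end{thm}

If $N$ is hyperbolic, a component of $\sfX(N)$ containing a discrete faithful character is a curve \cite{Sh}, called a \emph{hyperbolic curve}. Our main theorem says that finiteness is the only restriction on $\calP(\sfX)$, even for hyperbolic curves of knots in the 3-sphere.

\begin{thm}\label{thm:B}
Let $P$ be any finite set of primes. There are infinitely many hyperbolic knots in $S^3$ with a hyperbolic curve $\sfX_0$ such that $\sfX_0$ detects no closed essential surface and $\calP(\sfX_0)=P$.
\end{thm}

\begin{cor}
Suppose $P\ne\emptyset$ and $\sfX_0$ is as in Theorem \ref{thm:B}. Then $\rk^\Q_{\sfX_0}$ is finite at all but finitely many slopes, while $\rk^\Z_{\sfX_0}$ is identically $\infty$. Hence the case $R=\Z$ of \cite[Theorem 1.2]{Ch} is false, and so is \cite[Proposition 5.2]{Ch}.
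\end{cor}

Our knots are $n$-fold cyclic branched covers of one component of a closed 3-braid, branched over the other. Put $\zeta=e^{\pi i/n}$. A degeneration which is bounded on the cusp forces $\zeta^j=1$ in the residue field, for some $j$ in an explicit finite set. We arrange that this never happens in characteristic zero, and that it happens in characteristic $p$ exactly when $p\in P$. The harder step is to show that the $p$-adic degenerations occur on the hyperbolic curve. We construct them on the character variety of an augmented link, and carry them through Dehn filling by the equidistribution theorem of Chambert-Loir \cite{CL}.

Several ideas come from earlier work. Reid and Rouse \cite{RR} used cyclic branched covers to produce knots with non-integral trace. Paoluzzi and Porti \cite{PP} studied the varieties of periodic knots modulo the period, and Garden and Tillmann \cite{GT} developed Culler--Shalen theory in positive characteristic. Essential surfaces in closed 3-braid complements are studied in \cite{LP,Fi}, and heights of Dehn filling points in \cite{Je}. The trace estimates in Section \ref{sec:val} are in the style of Bowditch \cite{Bo}.

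\section{Algebraic geometry}\label{sec:geom}

Write $\hgt$ for the absolute logarithmic Weil height. A sequence of points on an irreducible variety over $\Qb$ is \emph{generic} if each proper subvariety contains only finitely many terms. We use \cite[Th\'eor\`eme 3.1]{CL}; see also \cite[Theorem 3.1]{Yu}.

\begin{thm}[Chambert-Loir]\label{thm:equi}
Let $V$ be a projective variety over a number field, with an ample line bundle carrying a semipositive adelic metric. Suppose that the metric at a finite place $v$ is defined by an ample line bundle on a normal model. Consider a generic sequence of points whose heights tend to the height of $V$. Their Galois orbits equidistribute on the Berkovich space of $V$ at $v$. The limit is a combination, with positive weights, of the Dirac masses at the points corresponding to the irreducible components of the special fibre.
\end{thm}

The \emph{$p$-adic Gauss norm} on $\Qb(\varphi_1,\dots,\varphi_d)$, for a chosen absolute value on $\Qb$ above $p$, is the extension for which the $\varphi_i$ are units with algebraically independent residues.

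\begin{lemma}\label{lem:equi}
Let $\sfV$ be an irreducible $d$-dimensional variety over $\Qb$. Let $\varphi_1,\dots,\varphi_d$ and $w$ be regular functions on $\sfV$, with the $\varphi_i$ algebraically independent. Suppose some extension to $\Qb(\sfV)$ of a $p$-adic Gauss norm on $\Qb(\varphi_1,\dots,\varphi_d)$ has $|w|>1$. Let $(P_i)$ be a generic sequence with $\hgt(\varphi_k(P_i))\to0$ for every $k$. Then, for all large $i$, there is an absolute value on $\Qb$ above $p$ with $|w(P_i)|>1$.
\end{lemma}

\proof
Choose a number field $E$ over which $\sfV$ and the functions are defined. Normalize projective $d$-space over $\calO_E$ in the field $E(\sfV)$. The result is finite over projective space, and its generic fibre $V$ is birational to $\sfV$. Pull back $\calO(1)$ with the metric which defines the Weil height. This metrized bundle satisfies the hypotheses of Theorem \ref{thm:equi} at every finite place. The height of $V$ is zero by the projection formula, and the heights of the $P_i$ tend to zero.

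The components of the special fibre correspond to the extensions of the Gauss norm. So the limit measure gives positive mass to the open set on which $w$ is regular and $|w|>1$. For large $i$, this set contains a Galois conjugate of $P_i$.
\endproof

\section{$T_R(\sfX)$ as an $R[I_\alpha]$-module}\label{sec:modules}

The first lemma is the root of unity phenomenon of \cite{CCGLS}. We include the argument because we need it in positive residue characteristic.

\begin{lemma}\label{lem:root}
Let $F$ be a field with a discrete valuation and let $\rho\co\Gamma\to\SL F$ be diagonal on a peripheral subgroup. Suppose that the slope $\alpha$ has a unit eigenvalue $a$, and that some element of this subgroup has a non-unit eigenvalue. Then the residue $\bar a$ is a root of unity.
\end{lemma}

\proof
The group $\Gamma$ acts without inversions on the tree of $\SL F$. An oriented edge $e$ determines a line in the reduction of its initial lattice. The stabilizer of $e$ acts on this line by a character $\theta_e$, and reversing $e$ inverts $\theta_e$. The peripheral subgroup translates along a line $L$ of the tree, and $\alpha$ generates the kernel of this action. Orient $L$ so that $\theta_e(\alpha)=\bar a$ for its positively oriented edges.

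Take an equivariant map from the universal cover of $N$ to the tree which is transverse to the midpoints of edges and sends the corresponding boundary plane affinely onto $L$. Fix an edge $e\subset L$ and a component of the preimage of its midpoint which meets that plane. This component covers a compact surface $S\subset N$, oriented by means of $e$, and $\theta_e$ defines a character of $\pi_1S$.

Each oriented component of $\partial S$ is represented by some $g\alpha^{\pm1}g^{-1}$ with $e\subset gL$. Up to one overall choice of sign, the exponent is positive exactly when the orientations of $e$ and $gL$ agree. So $\theta_e$ takes the same value, $\bar a$ or $\bar a^{-1}$, on all components of $\partial S$. As $\partial S$ is non-empty and null-homologous in $S$, a positive power of $\bar a$ equals $1$.
\endproof

Now assume that $\sfX$ detects neither a closed essential surface nor $\alpha$, and put $t=I_\alpha$. By Theorem \ref{thm:Ch}, $\K[\sfX]$ is a free $\K[t]$-module of finite rank. Let $f_\gamma(t,Y)\in\K[t,Y]$ be the characteristic polynomial of multiplication by $I_\gamma$. It is monic in $Y$, and it is a power of the minimal polynomial of $I_\gamma$ over $\C(t)$. For $t_0\in\Qb$, the roots of $f_\gamma(t_0,Y)$ are the values of $I_\gamma$ at the points of $\sfX$ where $t=t_0$.

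The next lemma is a form of the theorem of Cooper and Long \cite{CoL} on the corners of the $A$-polynomial.

\begin{lemma}\label{lem:per}
If $\beta$ is peripheral, then the coefficients of $f_\beta$ are algebraic integers.
\end{lemma}

\proof
Otherwise, for some prime of $\K$, the Gauss norm on $\K(t)$ has an extension to $\K(\sfX)$ with $|I_\beta|>1$. The tautological representation is defined over a finite extension of $\K(\sfX)$, and we may take it to be diagonal on the peripheral subgroup containing $\beta$. The valuation extends to a discrete valuation on this field. By Lemma \ref{lem:root}, the residue of $t$ is algebraic over the prime field. This contradicts the definition of the Gauss norm.
\endproof

Fix a finite set $\mathcal G\subset\Gamma$ whose trace functions generate the ring $T_\Z(\sfX)$; see \cite[Proposition 4.4.2]{Sh}.

\begin{lemma}\label{lem:coeff}
A prime $\frp$ of $\K$ is exceptional if and only if some $f_\gamma$ with $\gamma\in\mathcal G$ has a coefficient which is not integral at $\frp$.
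\end{lemma}

\proof
Take an absolute value on $\Qb$ above $\frp$. If all these coefficients are integral, then $|\chi(\alpha)|\le1$ implies $|\chi(\gamma)|\le 1$ for all $\gamma\in\mathcal G$, and hence for all $\gamma\in\Gamma$. So $\frp$ is not exceptional.

Suppose $f_\gamma$ has a non-integral coefficient. If $t_0$ is an algebraic integer whose residue avoids finitely many values, then $f_\gamma(t_0,Y)$ has a non-integral coefficient, and so a non-integral root. Thus there is $\chi\in\sfX(\Qb)$ with $\chi(\alpha)=t_0$ and $|\chi(\gamma)|>1$. By Lemma \ref{lem:per}, all peripheral values of $\chi$ are algebraic integers.
\endproof

\proof[Proof of Theorem \ref{thm:A}]
If $\rk_\sfX^R(\alpha)$ is finite, then so is $\rk_\sfX^\C(\alpha)$. By Theorem \ref{thm:Ch}, this proves (1) and shows that detected slopes have infinite rank.

Suppose $\sfX$ detects no closed essential surface. There are only finitely many boundary slopes \cite{Ha}, so undetected slopes exist. Let $\alpha$ be any one of them. Lemma \ref{lem:coeff} shows that there are finitely many exceptional primes. It also shows that $\Lambda(\sfX)$ is the integral closure in $\K$ of the ring generated by the coefficients of the $f_\gamma$, $\gamma\in\mathcal G$.

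If $\Lambda(\sfX)$ is integral over $R$, then the finitely many generators $I_\gamma$ of $T_R(\sfX)$ are integral over $R[t]$, so $\rk_\sfX^R(\alpha)<\infty$. Conversely, if the rank is finite, then $I_\gamma$ and its conjugates over $\C(t)$ are integral over $R[t]$. Hence so are the coefficients of the powers of $Y$ in $f_\gamma$. An element of $\C[t]$ which is integral over $R[t]$ has coefficients integral over $R$ \cite[Chapter 5, Exercise 9]{AM}. Therefore $\Lambda(\sfX)$ is integral over $R$.

The last assertion holds because a subring of $\Q$ is determined by the primes which it inverts.
\endproof

\section{Valuations and closed 3-braids}\label{sec:val}

In this section $F$ is an algebraically closed field of characteristic zero with a non-archimedean absolute value. A bar denotes reduction to the residue field. An element is \emph{integral} if its absolute value is at most $1$. A representation into $\SL F$ is \emph{integral} if all its traces are.

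The 3-strand braid group acts on triples in $\SL F$ by
\begin{align*}
\sigma_1&\co(x_1,x_2,x_3)\mapsto(x_1x_2x_1^{-1},\,x_1,\,x_3),\\
\sigma_2&\co(x_1,x_2,x_3)\mapsto(x_1,\,x_2x_3x_2^{-1},\,x_2).
\end{align*}
We read words from left to right. The product $W=x_1x_2x_3$ is preserved, and we put $w=\tr W$. Consider a braid
\[
\beta=\sigma_1^{n_1}\sigma_2^{n_2}\cdots\sigma_1^{n_{\ell-1}}\sigma_2^{n_\ell},\qquad\text{all } n_k\ge2,\ \text{ some } n_k>2 .
\]
A representation of the group of the closure of $\beta$ is a triple fixed by $\beta$. Applying the letters of $\beta$ one at a time gives a periodic sequence of triples.

We call the $k$-th syllable \emph{region $k$}, with $k$ taken modulo $\ell$. The triple between regions $k$ and $k+1$ is \emph{junction $k$}. All other triples are \emph{inner}. Let $z_k$ be the entry which takes no part in region $k$, and let $\gamma_k$ be the product of the other two entries. Both are constant through the region. Junction $k$ has the form
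\[
(z_k,y_k,z_{k+1})\quad(k\text{ even}),\qquad (z_{k+1},y_k,z_k)\quad(k\text{ odd}).
\]
Also $\gamma_k=z_k^{-1}W$ for $k$ even, and $\gamma_k=Wz_k^{-1}$ for $k$ odd.

Given $\omega\in F$ with $|\omega|>1$, put $\eta=\omega^{-1}$. Let $G_L$ be the subgroup of $\SL F$ consisting of matrices with integral entries. Let
\[
G_R=\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL F \ :\ |a|,|d|\le1,\ |b|\le|\eta|,\ |c|\le|\omega|\right\},\qquad B=G_L\cap G_R .
\]
The residue of the upper left entry is a homomorphism $\theta$ on $B$.

\begin{prop}\label{prop:shape}
Suppose a representation of the closure of $\beta$ is not integral, but all meridians have integral trace. After conjugation, $W=\operatorname{diag}(\omega,\eta)$ with $|\omega|>1$, every $y_k$ lies in $B$, and
\[
z_k\in G_L,\ \ \gamma_k\in G_R-B\quad(k\text{ even}),\qquad z_k\in G_R,\ \ \gamma_k\in G_L-B\quad(k\text{ odd}).
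\]
\end{prop}

\proof
Put $\Omega=\max(1,|w|)$ and call $X(g)=\tr(Wg^{-1})$ the \emph{label} of $g$. The labels of a triple are those of its two outer entries. We have $X(x_1x_2x_1^{-1})=\tr x_1x_3$ and $X(x_2)=\tr x_1x_2x_3x_2^{-1}$. Write $X=X(x_1)$ and $Y=X(x_3)$. The Fricke relations for the four-holed sphere give
\begin{gather}
|X(x_2)+\tr x_1x_3+XY|\le\Omega,\label{eq:edge}\\
|X^2+Y^2+Z^2+XYZ|\le\Omega\max(\Omega,|X|,|Y|,|Z|),\label{eq:vertex}
\end{gather}
where $Z$ is either $X(x_2)$ or $\tr x_1x_3$.

Since $n_k\ge2$, we pass from one inner triple to the next by one of four moves. Writing $x_1'=x_1x_2x_1^{-1}$, they are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{move}&\text{result}&\text{kept}&\text{old}&\text{new}\\ \hline
\sigma_1&(x_1',\,x_1,\,x_3)&x_3&x_1&x_1'\\
\sigma_2&(x_1,\,*,\,x_2)&x_1&x_3&x_2\\
\sigma_1\sigma_2&(x_1',\,*,\,x_1)&x_1&x_3&x_1'\\
\sigma_2\sigma_1&(Wx_3W^{-1},\,x_1,\,x_2)&x_3&x_1&x_2
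\end{array}
\]
In the last row the kept entry is conjugated by $W$, which does not change its label. In each row the kept, old and new labels satisfy \eqref{eq:vertex}.

\emph{Step 1: all labels have absolute value at most $\Omega$.} Let $\Omega'$ be the largest absolute value of a label in the periodic sequence. It is attained at an inner triple. For an inner triple, $X(x_2)$ and $\tr x_1x_3$ are labels of the two adjacent triples. So \eqref{eq:edge} gives
\begin{equation}\label{eq:inner}
|XY|\le\max(\Omega,\Omega')\quad\text{for every inner triple.}
\end{equation}
Suppose $\Omega'>\Omega$, and take an inner triple with a label of absolute value $\Omega'$. Its other label is integral by \eqref{eq:inner}. By \eqref{eq:vertex}, the new label of the next move has absolute value $\Omega'$. By \eqref{eq:inner} again, that move keeps the integral label. Repeating this, one entry is kept forever. But some region has $n_k>2$. The one-letter moves in that region keep $z_k$, and the two-letter move which follows them discards it. This contradiction proves Step 1.

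If $|w|\le1$, it follows that the seven standard trace coordinates of a triple are integral. Then the representation is integral, contrary to assumption. So $|w|=\Omega>1$, and we may take $W=\operatorname{diag}(\omega,\eta)$ with $|\omega|=\Omega$.

\emph{Step 2: the upper right entries.} If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has integral trace, then
\begin{equation}\label{eq:d}
d=\frac{X(g)-\eta\tr g}{\omega-\eta}.
\end{equation}
Write $b=b(g)$. Call $g$ \emph{small} if $|X(g)|<\Omega$. In that case $|a|\le1$, $|d|<1$ and $|bc|=1$. For two matrices $g,g'$ we have
\begin{equation}\label{eq:mid}
\tr(g^{-1}Wg'^{-1})=\omega dd'+\eta aa'+\eta bc'+\omega cb'.
\end{equation}
This has the following consequence.
\begin{itemize}
\item[($*$)] Let $(g,y,g')$ have product $W$ and entries of integral trace. If $g,g'$ are small and $|X(g)X(g')|\le\Omega$, then $|b(g)|=\Omega\,|b(g')|$.
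\end{itemize}
Indeed, the left side of \eqref{eq:mid} is $\tr y$, and the first two terms on the right are integral. The last two terms therefore have integral sum and unit product, so both are units.

By \eqref{eq:inner}, an inner triple has at least one small outer entry. Define $H=|b(x_1)|$ if $x_1$ is small, and $H=\Omega|b(x_3)|$ if $x_3$ is small. These agree by ($*$) when both apply.

We follow $H$ through the moves, using $b(WgW^{-1})=\omega^2b(g)$. If the kept entry is small, the table shows that a one-letter move preserves $H$ and a two-letter move multiplies it by $\Omega$. If the kept entry is not small, the old and new labels are integral by \eqref{eq:inner}. Then a two-letter move preserves $H$, by ($*$) applied to the junction which it crosses. A one-letter move multiplies $H$ by $\Omega$, by ($*$) applied to $(x_1,x_3,W^{-1}x_1'W)$ for $\sigma_1$ and to $(Wx_3W^{-1},x_1,x_2)$ for $\sigma_2$.

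So $H$ never decreases. It is periodic, hence constant. Therefore no two-letter move keeps a small entry, and all the labels $X(z_k)$ are integral. Conjugate by a diagonal matrix so that $H=1$. Then $|b(z_k)|$ is $1$ for even $k$ and $|\eta|$ for odd $k$. By \eqref{eq:d}, the lower right entry of $z_k$ has absolute value at most $|\eta|$. The assertions about $z_k$ and $\gamma_k$ follow by inspecting entries. Finally, the middle entry of a junction equals $x_1^{-1}(x_1x_2)\in G_L$ and also $(x_2x_3)x_3^{-1}\in G_R$.
\endproof

\begin{lemma}\label{lem:conj}
Suppose $y,y'\in B$, $\theta(y)^2\ne1$, and $y'=hyh^{-1}$ with $h\in G_L\cup G_R$. Then $\theta(y')=\theta(y)$ if $h\in B$, and $\theta(y')=\theta(y)^{-1}$ otherwise.
\end{lemma}

\proof
The traces agree, so $\theta(y')=\theta(y)^{\pm1}$. We need only show that $\theta(y')=\theta(y)$ implies $h\in B$. Conjugation by $\left(\begin{smallmatrix}0&\eta\\1&0\end{smallmatrix}\right)$ exchanges $G_L$ with $G_R$ and inverts $\theta$, so assume $h\in G_L$. The upper right entry of $hy=y'h$ gives $|h_{12}(y_{22}-y'_{11})|\le|\eta|$. The second factor is a unit, so $h\in B$.
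\endproof

We now specialize the braid.

\begin{dfn}\label{dfn:braid}
Let $r\geq 2$ be even and let $J_1,\dots,J_r$ be odd positive integers. Put $k_0=3$, $k_i=k_{i-1}+J_i$ and $\ell=k_r-1$. The regions in $\calF=\{2,k_0,k_1,\dots,k_r\}$ are called \emph{free}; note that region $k_r$ is region $1$. A braid $\beta$ as above has \emph{type} $(J_1,\dots,J_r)$ if $n_1,n_2,n_3$ are odd, all other exponents are even, and $n_k=2$ for $k\notin\calF$. The \emph{$i$-th block} consists of the $J_i$ junctions $k_{i-1},\dots,k_i-1$. Set
\[
\calJ=\{\pm J_1\pm\dots\pm J_r\}.
\]
\end{dfn}

Such a braid exchanges its first and third strands. Its closure is a link $K\cup A$, where $A$ is the closure of the middle strand and is unknotted. The elements $y_1,y_2$ are meridians of $K$, and $y_3,\dots,y_\ell$ are meridians of $A$.

\begin{prop}\label{prop:relation}
Let $\beta$ have type $(J_1,\dots,J_r)$. Consider a non-integral representation in which the meridians of $K$ and $A$ have unit eigenvalues $m^{\pm1}$ and $\zeta^{\pm1}$ respectively, with $\bar\zeta^2\ne1$. Normalize it as in Proposition \ref{prop:shape}.
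\begin{enumerate}
\item There is $j\in\calJ$ with $\theta(y_1)\theta(y_2)^{-1}=\bar\zeta^{\,j}$.
\item If the representation is integral on the peripheral subgroup of $K$, then $\theta(y_1)=\theta(y_2)$. The converse holds if $\bar m^2\ne1$.
\end{enumerate}
\end{prop}

\proof
For odd $k$ we have $z_{k-1}y_{k-1}=\gamma_k=z_{k+1}y_k$. Going once around the braid gives $y_0y_1^{-1}y_2y_3^{-1}\cdots y_{\ell-2}y_{\ell-1}^{-1}=1$. Hence $\prod_k\theta(y_k)^{(-1)^k}=1$. If $k\notin\calF$, then $y_k=\gamma_ky_{k-1}\gamma_k^{-1}$ with $\gamma_k\notin B$, so $\theta(y_k)=\theta(y_{k-1})^{-1}$ by Lemma \ref{lem:conj}. Thus $\theta(y_k)^{(-1)^k}$ is constant on each block, with value $\bar\zeta^{\pm1}$. This proves (1).

If $\bar m^2=1$, then $\theta(y_1)=\bar m=\theta(y_2)$. So assume $\bar m^2\ne1$. The knot $K$ runs from the arc $y_1$ to the arc $y_2$ through crossings in even regions only, and it returns through crossings in odd regions only. The Wirtinger generators at these crossings lie in $G_R$ and $G_L$ respectively. So there are $h_R\in G_R$ and $h_L\in G_L$ with
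\[
y_2=h_Ry_1h_R^{-1},\qquad y_1=h_Ly_2h_L^{-1},
\]
such that $h=h_Lh_R$ and $y_1$ generate the image of a peripheral subgroup.

If $\theta(y_1)=\theta(y_2)$, then $h_L,h_R\in B$ by Lemma \ref{lem:conj}, so this subgroup lies in $B$. Conversely, suppose $\tr h$ is integral. The eigenvalues of $y_1$ differ by a unit and $h$ commutes with $y_1$. So $h$ is a linear combination of $I$ and $y_1$ with integral coefficients, and $h\in B$. Then $h_R=h_L^{-1}h\in G_L\cap G_R$, and $\theta(y_1)=\theta(y_2)$.
\endproof

\section{Examples}\label{sec:examples}

We now prove Theorem \ref{thm:B}. Hyperbolic two-bridge knots contain no closed essential surface \cite{HT}, so they settle the case $P=\emptyset$. From here on $P\ne\emptyset$. Fix an even number $r>|P|$.

\subsection{The parameters}

\begin{lemma}\label{lem:numbers}
There are arbitrarily large integers $n,J_1,\dots,J_r$, with the $J_i$ odd and $n$ not a prime power, such that $\zeta=e^{\pi i/n}$ has the following properties.
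\begin{enumerate}
\item For every $j\in\calJ$, we have $\zeta^j\ne1$, and all prime divisors of the order of $\zeta^j$ lie in $P$.
\item For every $p\in P$, some $\zeta^j$ with $j\in\calJ$ has order a power of $p$.
\end{enumerate}
\end{lemma}

\proof
Choose an odd prime $p_0\notin P$ and an exponent $e$ with $2^e>3r$. Put $n_0=\prod_{p\in P}p^e$ and $n=p_0n_0$. Choose a surjection $i\mapsto p(i)$ from $\{1,\dots,r-1\}$ to $P$.

For $i<r$, let $J_i$ be an odd multiple of $p_0$ which is $3$ modulo $p(i)^e$ and $1$ modulo $p^e$ for the other $p\in P$. Let $J_r$ be a multiple of $p_0$ with $\sum J_i\equiv2\pmod{2n_0}$. It is odd because $r$ is even. All these numbers can be taken as large as we like.

Up to sign, an element of $\calJ$ is $j=\sum_iJ_i-2\sum_{i\in S}J_i$ with $S\subseteq\{1,\dots,r-1\}$. The order of $\zeta^j$ is $n/\gcd(n,j/2)$, and $p_0$ divides $j/2$. With $S_p=\{i\in S: p(i)=p\}$ we have
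\[
j/2\equiv1-|S|-2|S_p|\pmod{p^e}.
\]
Since $p^e>3r$, this vanishes exactly when $|S|=1$ and $S_p=\emptyset$. So $n_0$ never divides $j/2$, and for $S=\{i\}$ the order of $\zeta^j$ is a power of $p(i)$.
\endproof

Put $\kappa=\zeta+\zeta^{-1}$. Since $n$ is not a prime power, $\zeta^2-1$ is an algebraic unit. So $\bar\zeta^2\ne1$ in every residue field.

\subsection{The knots}

Start from a braid of type $(J_1,\dots,J_r)$. Lower the exponents of regions $1,2,3$ to $1$, and those of the other free regions to $0$. In each free region add a crossing circle around the two strands of the region. Let $\Pi$ be the group of the resulting link.

The Wirtinger presentation describes a representation of $\Pi$ by a periodic sequence of triples, as before, with one change. In a free region $k$, the two entries involved are also conjugated by an element $\tau_k$ which commutes with $\gamma_k$. Here $\tau_k$ and $\gamma_k$ are a meridian and a longitude of the crossing circle. The Dehn filling $\tau_k=\gamma_k^{q_k}$ raises the exponent of region $k$ by $2q_k$.

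Let $Q$ be the orbifold obtained from $S^3$ by removing $K$ and the crossing circles and giving $A$ the cone angle $2\pi/n$. It has $r+3$ cusps.

\begin{lemma}\label{lem:hyp}
If $n$ and all the $J_i$ are large enough in terms of $r$, then $Q$ is hyperbolic.
\end{lemma}

\proof
The regions between $k_{i-1}$ and $k_i$ form the braid $(\sigma_1^2\sigma_2^2)^{e_i}$ or $(\sigma_2^2\sigma_1^2)^{e_i}$, where $e_i=(J_i-1)/2$. By the lantern relation, this is the $e_i$-th power of the central full twist, times the $(-e_i)$-th power of a Dehn twist about a curve enclosing the first and third punctures.

Take the mapping torus of $\sigma_1\sigma_2\sigma_1$ on the three-holed disc. At successive levels, drill out the curve of each free region and the curve just found for each block. The resulting manifold $\mathcal M$ depends only on $r$. Consecutive curves meet in two points, so they form a path in the pants graph of the four-holed sphere. By \cite[Lemma 2.3]{Ag}, drilling such a path from a mapping torus gives a finite-volume hyperbolic manifold; it is a union of regular ideal octahedra.

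We recover $Q$ from $\mathcal M$ by three kinds of filling. The curve of block $i$ is filled so as to insert $-e_i$ twists. The cusp of the braid axis is filled so as to insert $\sum e_i$ full twists. The cusp of $A$ is filled with cone angle $2\pi/n$. All these filling coefficients tend to infinity with $n$ and the $J_i$. The lemma follows from the hyperbolic Dehn filling theorem \cite{Th,DM}.
\endproof

Fix $n$ and the $J_i$ satisfying Lemmas \ref{lem:numbers} and \ref{lem:hyp}. The holonomy of $Q$ lifts to a representation $\Pi\to\SL\C$, because $\Pi$ is a link group and the restriction to each boundary torus lifts. We choose the lift so that meridians of $A$ have trace $\kappa$.

We use the Dehn filling theorem for $Q$ in the following form; see \cite{Th}, \cite{DM} and \cite[Appendix B]{BP}. The lifted holonomy belongs to a holomorphic family of representations of $\Pi$, parametrized by a polydisc of dimension $r+3$, in which meridians of $A$ keep the trace $\kappa$. There are holomorphic eigenvalues $m$ of the meridian of $K$, and $\lambda_k,\nu_k$ of $\gamma_k,\tau_k$ on a common eigenvector, for $k\in\calF$. They equal $\pm1$ at the origin, and $\log m^2$ and the $\log\lambda_k^2$ are local coordinates there. Hence so are
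\[
t_0=\frac{\log m^2}{2\pi i},\qquad t_k=\frac{\log\lambda_k^2}{2\pi i+\log\nu_k^2}\quad(k\in\calF).
\]
If all $q_k$ are large and $t_k=1/q_k$, then $\tau_k=\pm\gamma_k^{q_k}$. At $t_0=0$ we then get the holonomy of the filled orbifold $Q_q$, whose only cusp is $K$. At $t_0=1/p'$, for a large integer $p'$, we get the holonomy of the closed orbifold in which $K$ has cone angle $2\pi/p'$.

The singular locus and cusp of $Q_q$ form the closure $K\cup A$ of a braid of type $(J_1,\dots,J_r)$. Its linking number is $\frac12\sum_{k\ne2}n_k$. Fix residue classes modulo $n$ for the $q_k$ which make this number prime to $n$. Call $q=(q_k)$ \emph{admissible} if its entries are large and lie in these classes.

For admissible $q$, the $n$-fold cyclic cover of $S^3$ branched over $A$ is again $S^3$, and the preimage of $K$ is a knot $K_q$. Its complement covers $Q_q$, so $K_q$ is hyperbolic.

Let $\pi$ be the group of $K\cup A$. The disc $\{t_k=1/q_k\}$ gives a family of representations of $\pi$, since the signs of the $\tau_k$ do not affect the triples. Let $\sfY_q$ be the Zariski closure of their characters. It is irreducible.

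Let $\tilde\pi\subset\pi$ be the index $n$ subgroup corresponding to the cover. A representation with character in $\sfY_q$ sends the $n$-th power of a meridian of $A$ to $-I$. Restrict it to $\tilde\pi$, and multiply by the sign character given by the linking number with the preimage of $A$. The result is a representation of the group of $K_q$. This defines a morphism from $\sfY_q$ to the character variety of $K_q$.

The morphism is finite, since $I_g$ is integral over $\Z[I_{g^n}]$ and $g^n\in\tilde\pi$. Its image is closed, irreducible and not a point, and it contains a discrete faithful character. So the image is a hyperbolic curve $\sfX_0(q)$. For the same reason, a character in $\sfY_q$ is integral for an absolute value exactly when its image is. This also holds for the restrictions to the peripheral subgroups of $K$ and $K_q$.

\begin{prop}\label{prop:upper}
For admissible $q$, the curve $\sfX_0(q)$ detects no closed essential surface, and $\calP(\sfX_0(q))\subseteq P$.
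\end{prop}

\proof
Suppose all peripheral traces are regular at some ideal point. The tautological representation of $\sfY_q$ is then non-integral, but integral on the peripheral subgroup of $K$, for an absolute value which is trivial on $\C$. Proposition \ref{prop:relation} gives $\zeta^j=1$ for some $j\in\calJ$. This contradicts Lemma \ref{lem:numbers}.

If $p\in\calP(\sfX_0(q))$, the same argument over $\Qb$ gives $\bar\zeta^{\,j}=1$ in characteristic $p$. So the order of $\zeta^j$ is a power of $p$, and $p\in P$ by Lemma \ref{lem:numbers}.
\endproof

\subsection{A $p$-adic degeneration}

Let $\sfV$ be the Zariski closure of the image of the polydisc under the map which records the character of $\Pi$ and the eigenvalues $m,\lambda_k,\nu_k$. It is irreducible. The $r+3$ functions $m,\lambda_k$ are algebraically independent on it.

For admissible $q$ and a large prime $p'$, let $P(p',q)\in\sfV$ be the point with $t_0=1/p'$ and $t_k=1/q_k$. These points are algebraic by rigidity \cite[Theorem 3.1.2]{MR}. Their coordinates range over a product of sequences tending to zero. By the identity theorem, those with $p'$ and all $q_k$ above any given bound are Zariski dense in $\sfV$. In particular, $\sfV$ is defined over $\Qb$.

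By a \emph{chain} we mean a sequence of triples at the junctions $3,\dots,\ell$, together with elements $\tau_{k_1},\dots,\tau_{k_{r-1}}$, subject to three conditions. They satisfy the relations of $\Pi$ for the regions $4,\dots,\ell$. The first triple has traces $(s,\kappa,s)$ for some $s$. Finally, $\tr\gamma_{k_i}\ne\pm2$ for $0<i<r$.

The first triple ranges over an irreducible variety of dimension $7$, and each $\tau_{k_i}$ ranges over a one-dimensional torus. So chains form an irreducible variety of dimension $r+6$. A chain is a representation of a fixed finitely presented group. The closure $\sfU$ of the set of their characters is irreducible of dimension $r+3$, and restriction gives a map $\sfV\to\sfU$.

\begin{lemma}\label{lem:chain}
The map $\sfV\to\sfU$ is dominant and generically finite, and $\dim\sfV=r+3$. At the generic point of $\sfV$, the chain determines $z_2$ up to at most two choices, namely the solutions in $\SL$ of
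\begin{equation}\label{eq:z2}
\tr z_2=\kappa,\qquad\tr(z_2^{-1}Wz_3^{-1})=\tr(z_2^{-1}Wz_1^{-1})=s .
\end{equation}
\end{lemma}

\proof
The chain determines $W$, $z_3$ and $z_1=z_{\ell+1}$. The equations \eqref{eq:z2} record the traces at junctions $1$ and $2$.

In the holonomy of $Q$, parabolic elements from different cusps have different fixed points. So $\gamma_1=Wz_1^{-1}$ and $\gamma_3=Wz_3^{-1}$ generate an irreducible group. So do the two entries involved in any free region $k$, since they generate a group containing $\gamma_k$ and a meridian of $K$. Both statements therefore hold generically on $\sfV$.

It follows that $I,\gamma_1,\gamma_3,\gamma_1\gamma_3$ is a basis for the $2\times2$ matrices, and $z_2^{-1}$ is determined by its traces against this basis. Three of these traces are given by \eqref{eq:z2}. The fourth satisfies Fricke's monic quadratic equation. So there are at most two solutions.

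Given $z_2$, all the junctions are known, and $\tau_1,\tau_2,\tau_3$ are determined up to sign. Thus the map is generically finite. Since $\dim\sfV\ge r+3=\dim\sfU$, it is dominant.
\endproof

\begin{prop}\label{prop:gauss}
For each $p\in P$, a $p$-adic Gauss norm on $\Qb(m,\lambda_k:k\in\calF)$ has an extension to $\Qb(\sfV)$ with $|w|>1$.
\end{prop}

\proof
Choose $j=\sum\epsilon_iJ_i$, with $\epsilon_i=\pm1$, such that $\zeta^j\ne1$ has $p$-power order. Let $F$ be a complete algebraically closed extension of $\Qb_p$ containing units $m,X_{k_0},\dots,X_{k_r},\xi$ whose residues are algebraically independent. Let $\calO$ be the valuation ring of $\Qb_p(m,X_{k_0},\dots,X_{k_r})$. Put
\[
s=m+m^{-1},\qquad\eta=(\zeta^j-1)/\xi,\qquad\omega=\eta^{-1},\qquad W=\operatorname{diag}(\omega,\eta).
\]
Then $0<|\eta|<1$. Calculations in $\calO[[\eta]]$ are made with $\eta$ as a variable and are then evaluated in $F$.

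\emph{Step 1: coordinates.} For $b\ne0$, let $M(t,X,b)\in\SL F$ be the matrix with trace $t$, label $X$ and upper right entry $b$. By \eqref{eq:d}, its diagonal entries are $d=\eta(X-\eta t)/(1-\eta^2)$ and $a=t-d$. Let $g=M(t,X,b)$ and $g'=M(t',X',-\eta ub)$. Formula \eqref{eq:mid} gives
\begin{align*}
\Phi(t,X;t',X';u)&:=\tr(g^{-1}Wg'^{-1})\\
&=(1-ad)u+(1-a'd')u^{-1}+\omega dd'+\eta aa'\\
&=u+u^{-1}+\eta\,(XX'+tt'-tXu-t'X'u^{-1})+O(\eta^2).
\end{align*}
Similarly,
\begin{align*}
\Psi(t,X;t',X';u)&:=\eta\tr(gg')\\
&=(1-a'd')u^{-1}+\eta^2(1-ad)u+\eta(aa'+dd')=u^{-1}+O(\eta).
\end{align*}
Both are polynomials in $t,t',X,X',u^{\pm1}$ with coefficients in $\Z[[\eta]]$.

\emph{Step 2: a chain.} We construct matrices $g_3,\dots,g_{\ell+1}$ of trace $s$, with $X(g_{k_i})=X_{k_i}$, such that
\begin{equation}\label{eq:g}
\tr(g_k^{-1}Wg_{k+1}^{-1})=\kappa\quad(3\le k\le\ell),\qquad g_{k-1}g_k=g_kg_{k+1}\quad(k\notin\calF).
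\end{equation}
Start with $g_3=M(s,X_3,1)$ and proceed one block at a time. For block $i$, temporarily renumber $k_{i-1},\dots,k_i$ as $0,\dots,J$. We are given $g_0=M(s,X_0,b)$ and $X_J$. Consider the following equations in $u,X_1,\dots,X_{J-1}$, where $0<k<J$:
\begin{gather*}
\Phi(s,X_0;s,X_1;u)=\kappa,\\
\Psi(s,X_0;s,X_1;u)\,X_k+\eta(X_{k-1}+X_{k+1})=s(1+\kappa\eta+\eta^2).
\end{gather*}
Modulo $\eta$ they have the solution $u=\zeta^{\epsilon_i}$, $X_k=su$. There the Jacobian matrix is triangular, with unit diagonal entries $1-u^{-2}$ and $u^{-1}$. So the solution lifts to $\calO[[\eta]]$.

Put $g_1=M(s,X_1,-\eta ub)$ and $g_{k+1}=g_k^{-1}g_{k-1}g_k$ for $0<k<J$. Then $E=g_kg_{k+1}$ is independent of $k$, and $\tr(WE^{-1})=\kappa$. This gives \eqref{eq:g} on the block. The Cayley--Hamilton theorem gives
\[
g_{k-1}^{-1}+g_{k+1}^{-1}=g_kE^{-1}+E^{-1}g_k=sE^{-1}+sI-(\tr E)\,g_k^{-1}.
\]
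Multiply by $\eta W$ and take traces. We find that the labels $X(g_k)$ obey the same recurrence as the $X_k$. Hence $X(g_k)=X_k$ for all $k\le J$.

In particular $b(g_k)\ne0$, and we may write $b(g_{k+1})=-\eta u_kb(g_k)$. Then $u_k$ is a root of the quadratic equation $\Phi(s,X_k;s,X_{k+1};u_k)=\kappa$, whose roots lie in $\calO[[\eta]]$ by Hensel's lemma. Since $\Psi(s,X_k;s,X_{k+1};u_k)=\eta\tr E$ for every $k$, we get $u_k\equiv\zeta^{\epsilon_i}\pmod\eta$ throughout the block.

Return to the original numbering and put $z_k=W^{\lfloor k/2\rfloor}g_kW^{-\lfloor k/2\rfloor}$ for $3\le k\le\ell+1$. With the product $W$, these determine triples at the junctions $3,\dots,\ell$, whose traces are $(s,\kappa,s)$ by \eqref{eq:g}. For $k\notin\calF$, the second equation in \eqref{eq:g} says that $z_{k+1}=\gamma_kz_{k-1}\gamma_k^{-1}$. This is the relation for a region of exponent $2$.

At $k=k_i$ with $0<i<r$, the pairs entering and leaving the region have the same traces and the same product $\gamma_k$. They are irreducible, since $X_k$ is transcendental over $\Qb(s)$. So they are conjugate by some $\tau_k\in\SL F$, which commutes with $\gamma_k$.

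We have built a chain. The $r+3$ traces $s,X_{k_0},\dots,X_{k_r},w$ are algebraically independent over $\Qb$, so its character is a generic point of $\sfU$.

\emph{Step 3: closing the chain.} Write $z_1=z_{\ell+1}$ and $X_1=X_{k_r}$. Since $\ell$ is even,
\[
\frac{b(z_1)}{b(z_3)}=\omega^{\ell-2}\prod_{k=3}^{\ell}(-\eta u_k)=\prod_{k=3}^\ell u_k=\zeta^j\big(1+C\eta+O(\eta^2)\big)
\]
for some $C\in\calO$. As $\zeta^j=1+\xi\eta$, this ratio is $1+\eta\delta$ with $\delta\equiv\xi+C\pmod\eta$. So $\bar\delta$ is transcendental over the residue field of $\calO$.

We look for solutions of \eqref{eq:z2} of the form $z_2=M(\kappa,X,b)$, where $b(z_3)=-\eta ub$. The equations become
\[
\Phi(\kappa,X;s,X_3;u)=s,\qquad\Phi(\kappa,X;s,X_1;u(1+\eta\delta))=s .
\]
Replace the second equation by the difference of the two, divided by $\eta$. The coefficients remain integral, and modulo $\eta$ the system is
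\[
u+u^{-1}=s,\qquad\delta(u-u^{-1})+(X-su^{-1})(X_1-X_3)=0 .
\]
It has two solutions, one with $u=m$ and one with $u=m^{-1}$. At both, the Jacobian matrix is triangular with unit diagonal entries. By Hensel's lemma, \eqref{eq:z2} has two distinct solutions over $F$. For each of them $X=X(z_2)$ is integral, and $\bar X$ is transcendental over the residue field of $\calO$.

By Lemma \ref{lem:chain}, the embedding $\Qb(\sfU)\to F$ given by our chain extends to $\Qb(\sfV)$. We obtain a representation of $\Pi$ whose chain, being irreducible, is conjugate to ours. Its element $z_2$ must be one of the two solutions just found, because there are no others. Thus $s$ and the traces $\tr\gamma_k=X(z_k)$, $k\in\calF$, are integral with algebraically independent residues. The same then holds for $m$ and the $\lambda_k$. So the absolute value induced on $\Qb(\sfV)$ extends a Gauss norm, and $|w|=|\omega|>1$.
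\endproof

\subsection{Dehn filling}

\proof[Proof of Theorem \ref{thm:B}]
The variety $\sfV$ has only countably many subvarieties over $\Qb$. So there is a generic sequence of points $P(p',q)$ along which $p'$ and all the $q_k$ tend to infinity. At these points $m$ is a root of unity and $\nu_k=\pm\lambda_k^{q_k}$.

By Lemma \ref{lem:chain}, each $\nu_k$ is algebraic over the field generated by $m$ and the $\lambda_i$. So there is a constant $C$ such that, for all but finitely many terms of the sequence,
\[
q_k\hgt(\lambda_k)=\hgt(\nu_k)\le C\Big(1+\sum_{i\in\calF}\hgt(\lambda_i)\Big).
\]
Dividing by $q_k$ and summing over $k$ shows that every $\hgt(\lambda_k)$ tends to zero.

Take a term $P(p',q)$ far along the sequence, with $p'>2n$. By Lemma \ref{lem:equi} and Proposition \ref{prop:gauss}, for each $p\in P$ there is an absolute value on $\Qb$ above $p$ with $|w|>1$ at this point. The corresponding character in $\sfY_q$ is therefore not integral, and Proposition \ref{prop:relation} applies.

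The ratio $\theta(y_1)\theta(y_2)^{-1}$ is $1$ or $\bar m^{\pm2}$, and $\bar m^2$ has order $p'$. The ratio is also a power of $\bar\zeta$, whose order divides $2n$. So it equals $1$, and the character is integral on the peripheral subgroup of $K$. Its image in $\sfX_0(q)$ shows that $p\in\calP(\sfX_0(q))$.

Together with Proposition \ref{prop:upper}, this shows that $\sfX_0(q)$ detects no closed essential surface and that $\calP(\sfX_0(q))=P$. The knot $K_q$ has a symmetry of order $n$, and $n$ can be taken arbitrarily large. A hyperbolic knot has a finite symmetry group, so infinitely many different knots arise.
\endproof

\begin{remark}
On these curves, the proof of Lemma \ref{lem:coeff} gives infinitely many non-integral algebraic characters whose peripheral values are all algebraic integers. Each of them contradicts \cite[Proposition 5.2]{Ch}.
\end{remark}

\begin{remark}
Theorem \ref{thm:B}, like \cite[Theorem 1.2]{Ch}, concerns one component at a time. We do not determine whether other components for the knots $K_q$ detect closed surfaces, and the proof gives no explicit lower bound for the $q_k$. The computations in \cite{CKT} are over $\Q$ and are unaffected. Their conclusions about non-integral representations invoke \cite[Proposition 5.2]{Ch} and so need a separate argument; we do not claim that those conclusions fail.
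\end{remark}

\end{document}
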